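\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Con}{\operatorname{Con}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}
\begin{document}

\title{\bf Rigidity of St\"ackel systems and\\ St\"ackel separability of Gaudin and Hitchin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, apart from a few small cases left open, the Gaudin and Hitchin systems of a simple Lie algebra are St\"ackel separable if and only if the algebra is of type $A$, $B$ or $C$. Arbitrary multivalued algebraic separation coordinates and arbitrary analytic changes of the integrals of motion are allowed. The systems of the other types are separable, but only with nonlinear separation relations. Thus separation relations cannot always be linearized, and a bi-Hamiltonian representation of Gel'fand--Zakharevich type is not sufficient for St\"ackel separability. The proof rests on two general theorems about algebraically integrable systems with simple tori. Linear separation relations are projectively dual to the bifurcation diagram. Moreover, if the base is a complete affine space with semistable degenerations, then the integrals entering these relations are local coordinates on it, even over the most singular fibres, outside the mirrors of its reflection symmetries.
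\end{abstract}

\section{Introduction}

Following Sklyanin \cite{sk}, one calls a Liouville integrable system with Hamiltonians $H_1,\dots,H_n$ separable if there are canonical coordinates $(\lambda,\mu)$ and relations
\begin{equation}
\varphi_i(\lambda_i,\mu_i;H_1,\dots,H_n)=0,\qquad i=1,\dots,n,\qquad \det\left[\tfrac{\partial\varphi_i}{\partial H_j}\right]\neq0. \label{sep}
\end{equation}
It is St\"ackel separable if these relations are linear in some independent functions $K_j=K_j(H)$:
\begin{equation}
s_i^0(\lambda_i,\mu_i)+\sum_{j=1}^n s_i^j(\lambda_i,\mu_i)K_j=0,\qquad i=1,\dots,n. \label{st}
\end{equation}
B\l aszak \cite{bl} showed that every St\"ackel system lifts to a bi-Hamiltonian system of Gel'fand--Zakharevich (GZ) type \cite{gz}. He also observed that all separable systems known to him take the form (\ref{st}) for suitable $K_j$. Two questions arise. Is every separable system St\"ackel separable? Is this true at least for GZ systems? They belong to the problem, raised by Falqui and Pedroni \cite[Section 4]{fp}, of recognizing the Lagrangian foliations that admit such $K_j$.

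If all local canonical transformations are allowed, the questions are empty, because one can take $\mu_i=H_i$. The purpose of separation is to reach the quadratures by algebraic operations, so we require the coordinates $(\lambda,\mu)$ to be algebraic functions on the phase space. We put no bound on their degree or on the number of their branches.

The natural test cases are the Gaudin models, which are GZ systems \cite{pv,fm}, and their analogues in higher genus, the Hitchin systems. Their separation in type $A$ is classical \cite{sk,hu}. For hyperelliptic base curves, Sheinman \cite{sh} obtained linear relations in types $A,B,C$, while Borisova and Sheinman \cite{bs} obtained quadratic ones in type $D$; see also the survey \cite{sw}. The nonlinearity of one set of relations, however, says nothing about other coordinates and other integrals. To our knowledge, no obstruction independent of these choices has been available.

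In this paper we construct such obstructions and use them to prove the following theorem. The precise definitions are in Sections 2 and 4.

\begin{theorem}\label{main}
Let $\fg$ be a complex simple Lie algebra. Consider its Hitchin system on a curve of genus $g$ with $N$ marked points and regular semisimple residues, where $3g-3+N\geq2$; for $g=0$ this is the reduced Gaudin model. In type $G_2$ exclude $(g,N)=(0,5),(0,6),(1,2),(1,3)$. Then the system is separable. It is St\"ackel separable if and only if $\fg$ is of type $A$, $B$ or $C$.
\end{theorem}

Both questions therefore have a negative answer, for instance for the $\mathfrak{so}(8)$ Gaudin model with five marked points. The new part of the theorem is the non-existence statement. The existence statements follow the known pattern of \cite{hu,sh,bs}.

In Section 2 we show that linear separation relations are projectively dual to the bifurcation diagram, and that they can be reconstructed from it unless the separation surface is developable. In Section 3 we show that the unknown functions $K_j$ are rigid. These two sections use neither a Lax pair nor a second Poisson tensor. Sections 4 and 5 contain the proof of Theorem \ref{main}.

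Several ideas come from elsewhere. The description of separation by algebraic surfaces is due to Hurtubise \cite{hu}. Its multivalued version is close to Voisin's surface decompositions \cite{vo}, where morphisms of Hodge structures are used as in Lemma \ref{L1} below. The duality of Section 2 is modelled on the topological Radon transform \cite{br}, and the key identity of Section 3 is a Crofton formula.

\section{Algebraically integrable St\"ackel systems}

Let $(M,\omega)$ be an irreducible complex algebraic symplectic manifold of dimension $2n\geq4$, and let $H:M\to B$ be an \emph{algebraically integrable system}. Thus the general fibre is Lagrangian and is an open subset of an abelian variety $A_b$ on which the flows are linear. We call the system \emph{simple} if $A_b$ is a simple abelian variety for very general $b$.

The system is \emph{separable} if there are algebraic functions $\lambda_i,\mu_i$ on $M$ such that
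\[
\omega=\sigma_1+\dots+\sigma_n,\qquad \sigma_i=r_i(\lambda_i,\mu_i)\,d\mu_i\wedge d\lambda_i,
\]
with $r_i$ algebraic, and such that holomorphic relations (\ref{sep}) hold on some open set. The factors $r_i$ accommodate relations that are exponential in the momenta. The system is \emph{St\"ackel separable} if the relations can be taken in the form (\ref{st}). Here $s_i^j$ and $K_j$ need only be local holomorphic functions. We call the $K_j$ \emph{St\"ackel Hamiltonians}.

For $v\in T_bB$, contraction of $\omega$ with a lift of $v$ gives a holomorphic one-form $\omega_v$ on $A_b$. The closed one-forms $v\mapsto\int_c\omega_v$, $c\in H_1(A_b,\Q)$, will be called \emph{action forms}.

More generally, an \emph{action structure} on a smooth variety $Y$ is a local system $\A$ of closed holomorphic one-forms on a Zariski open set $Y^\circ$ which is the rational span of a family of lattices in $T^*Y^\circ$, with quotient a polarizable family of abelian varieties. A polarization gives the Hodge norm $\|v\|$ on $TY^\circ$, known as the special K\"ahler metric. Two polarizations differ by a flat endomorphism, so their norms are bounded by constant multiples of each other. The \emph{bifurcation diagram} is the union of the hypersurfaces of $Y$ around which $\A$ has monodromy of infinite order. An \emph{isogeny} of action structures is an irreducible subvariety of $Y_1\times Y_2$, dominant and generically finite over both factors, on which the pull-backs of $\A_1$ and $\A_2$ agree.

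We regard $K=(1:K_1:\dots:K_n)$ as a point of $\PP^n$. One relation (\ref{st}) is then written $K\cdot s=0$, with $s$ in the dual space $\check\PP^n$. The hyperplane defined by a point $p$ of either space is denoted by $p^\perp$.

\begin{lemma}\label{L1}
Let a simple system be St\"ackel separable. Then $K$ is an algebraic function on $B$. Each relation (\ref{st}) gives a smooth projective surface $S$, a rational two-form $\sigma$ on $S$, and a morphism $s:S\to\check\PP^n$ onto a surface $\Sigma$ not contained in a hyperplane, with the following properties. On the general curve $C_K=\{K\cdot s=0\}$ the forms
\begin{equation}
\theta_v=\operatorname{Res}_{C_K}\frac{(v\cdot s)\,\sigma}{K\cdot s},\qquad 0\neq v\in T_K\PP^n, \label{theta}
\end{equation}
are holomorphic and nonzero. Their periods define an action structure on $\PP^n$, with $\|v\|^2=\int_{C_K}|\theta_v|^2$, and the graph of $K$ is an isogeny.
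\end{lemma}

\begin{proof}
Pass to a generically finite cover $M'$ of $M$ on which $\lambda_i,\mu_i,r_i$ are rational, and to a cover $B'$ of $B$ over which the general fibre $A_b'$ of $M'$ is irreducible. Let $S_i$ be a smooth projective model of $\C(\lambda_i,\mu_i,r_i)$. Since $\omega$ is nondegenerate, the map from $M'$ to $\prod S_i$ is generically finite. By (\ref{sep}), $A_b'$ dominates a product of irreducible curves $C_{i,b}\subset S_i$, and these curves sweep out the surfaces.

Contracting $\sigma_i$ with the variation of $C_{i,b}$ in the direction $v$ gives a rational one-form $\theta_{i,v}$ on the normalization of $C_{i,b}$. On $A'_b$ we have
\[
\omega_v=\theta_{1,v}+\dots+\theta_{n,v}.
\]
A pole on a product of curves persists on any generically finite cover, so all $\theta_{i,v}$ are holomorphic. Hence, inside the cohomology of a smooth projective model of $A_b'$, the space $H^1(A_b,\Q)$ lies in $\bigoplus H^1(C_{i,b},\Q)$. Its projection to the $i$-th summand is a flat morphism of Hodge structures sending $\omega_v$ to $\theta_{i,v}$. This morphism is nonzero because $C_{i,b}$ moves, and so it is injective by simplicity. Thus $\theta_{i,v}\neq0$ for $v\neq0$, and the rational periods of $\theta_{i,v}$ are exactly the action forms.

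Fix $i$ and drop it from the notation. Let $I\subset S\times B'$ be the family of the curves $C_b$, and let $I_x\subset B'$ be its fibre over $x\in S$. Take a small general ball $U$ in the coordinates $K$. By (\ref{st}), the hypersurface $I_x$ is a hyperplane near $b$ for $(x,b)$ in an open subset of $I|_U$. By analytic continuation this holds at a general point of the irreducible space $I|_U$. Then $I_x$ contains the whole section of $U$ by that hyperplane.

The conormal to $I_x$ at $b$ is $v\mapsto\theta_v(x)$. Therefore, for general $b^0\in U$, the hyperplanes attached to the points of $C_{b^0}$ form an algebraic curve which spans the space of hyperplanes through $K(b^0)$. For general $b\in U$, those which contain $K(b)$ intersect in the line joining $K(b^0)$ to $K(b)$. They correspond to points of the finite set $C_{b^0}\cap C_b$, so this line depends algebraically on $b$. Two choices of $b^0$ show that $K$ is algebraic. So is $s(x)$, which is the hyperplane containing a branch of $K(I_x)$.

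Now enlarge $M'$ and $S$ so that $K$ is rational and $s$ is a morphism, and repeat the first two paragraphs. The form $\theta_v$ is given, up to sign, by (\ref{theta}). Since it is nonzero for all $v\neq0$, the set $s(C_b)$ spans $K^\perp$. Hence $\Sigma=s(S)$ is a surface not contained in a hyperplane. By Bertini's theorem the general $C_K$ is smooth and irreducible, so it equals $C_b$.
\end{proof}

We call $\Sigma$ the \emph{separation surface}. Identify $\PP T^*\PP^n$ with the incidence variety in $\PP^n\times\check\PP^n$, and let $\kappa$ be its projection to $\check\PP^n$. For $V\subset\check\PP^n$ we write $\Con(V)$ for the conormal variety and $V^\vee\subset\PP^n$ for the dual variety. By biduality, $\Con(V)=\Con(V^\vee)$. The surface $\Sigma$ is not developable exactly when $\Sigma^\vee$ is a hypersurface. In that case a general tangent hyperplane has a single, nondegenerate point of contact.

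\begin{lemma}\label{L2}
Let $K$ be a general point of any irreducible hypersurface of $\PP^n$. Then $K^\perp\cap\Sigma$ is generically reduced, has no component in a prescribed curve of $\Sigma$, and spans $K^\perp$.
\end{lemma}

\begin{proof}
The hyperplanes containing a given curve have codimension at least two. If $K^\perp$ were tangent to $\Sigma$ along a curve, the hypersurface would be $\Sigma^\vee$, which contradicts the uniqueness of the point of contact. So the section is a curve of degree $\deg\Sigma$. If it did not span $K^\perp$, a hyperplane through it and one more point of $\Sigma$ would cut out a curve of larger degree.
\end{proof}

\begin{theorem}\label{dual}
Let a simple system have St\"ackel Hamiltonians $K$.

(a) Every component of the bifurcation diagram in $\PP^n$ is dual to a point or a curve of $\Sigma$, or to $\Sigma$ itself.

(b) Suppose $\Sigma$ is not developable. Then $\Sigma^\vee$ is a component of the bifurcation diagram, and all $n$ relations have the same separation surface. The monodromy $T$ around $\Sigma^\vee$ is a transvection. If $\alpha$ spans the image of $T-1$, then in local coordinates $(z,w)$ on $\Sigma$
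\begin{equation}
\sigma=\mathrm{const}\cdot\sqrt{\det\operatorname{Hess}(K\cdot s)}\;\frac{\alpha(v)}{v\cdot s}\;dz\wedge dw. \label{rec}
\end{equation}
Here $K^\perp$ is a general hyperplane tangent to $\Sigma$ at $s(z,w)$, and $v$ is transversal to $\Sigma^\vee$ at $K$. The branches of $\sigma$ over $\Sigma$ differ at most by sign.
\end{theorem}

\begin{proof}
(a) Stratify $S$ so that $s$ maps each stratum submersively onto a smooth subvariety. If $K^\perp$ is transversal to all these subvarieties, then $C_K$ is smooth. Hence the bifurcation diagram lies in the union of their duals.

(b) For general $K\in\Sigma^\vee$, the singularities of $C_K$ are nodes at the points $x_1,\dots,x_d$ over the point of contact $p$. Let $\sigma=\rho_j\,dz\wedge dw$ near $x_j$, and let $\alpha_j$ be the action form of the cycle vanishing at $x_j$. By the Picard--Lefschetz formula the $\alpha_j$ span the image of $T-1$. At $K$ the residue formula gives
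\begin{equation}
\alpha_j(v)=\pm\frac{2\pi\,\rho_j(p)\,(v\cdot s)}{\sqrt{\det\operatorname{Hess}(K\cdot s)}}. \label{res}
\end{equation}
In particular $\alpha_j\neq0$, so $T$ has infinite order. Applying (a) to another relation, we see that its separation surface contains $\Sigma$ and hence equals $\Sigma$.

By Lemma \ref{L2}, the map $v\mapsto\theta_v$ stays injective on the nodal curve. So these forms frame the rank $n$ summand, corresponding to $\A$, of the canonically extended Hodge bundle \cite{sc}. The rank of $T-1$ on $\A$ is the rank of the residue map on this summand, which is one by (\ref{res}). Thus each $\alpha_j$ is a rational multiple of $\alpha$, and (\ref{rec}) follows. The ratios $\rho_j/\rho_1$ are therefore rational constants. As the $\rho_j$ are conjugate over $\C(\Sigma)$, these constants are roots of unity, hence $\pm1$.
\end{proof}

In case (b), the separation relations and the forms $\sigma_i$ are thus read off from the degenerations of the tori, once $K$ is known. It remains to control $K$.

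\section{Rigidity of St\"ackel Hamiltonians}

We call an action structure on $Y$ \emph{complete} if, for some polarization, its metric has the following properties.
\begin{itemize}
\item[(A)] If $\phi$ is a holomorphic disc in a projective compactification of $Y$, with $\phi(0)\notin Y$ and $\phi(t)\in Y^\circ$ for $t\neq0$, then $\phi$ has infinite area near $0$.
\item[(B)] Near every point of $Y$ there is a continuous function which is a K\"ahler potential on $Y^\circ$.
\item[(C)] Near a general point of every hypersurface of $Y$, the metric is bounded below by a smooth Hermitian metric.
\end{itemize}
We call it \emph{semistable} if the following holds.
\begin{itemize}
\item[(D)] Near a general point of every hypersurface $\{t=0\}$ of $Y$, each action form is $\alpha+\beta\log t$ with $\alpha,\beta$ holomorphic, and those with $\beta=0$ span the cotangent space at that point.
\end{itemize}

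Return to the data of Lemma \ref{L1}. Every polar curve of $\sigma$ is contracted by $s$. Otherwise it would meet the general $C_K$ transversally, and some $\theta_v$ would have a pole. Let $p_1,\dots,p_k$ be the images of the polar curves, and put
\[
\Omega=\PP^n\setminus(p_1^\perp\cup\dots\cup p_k^\perp).
\]

\begin{lemma}\label{L3}
The action structure on $\Omega$ is complete.
\end{lemma}

\begin{proof}
Let $\phi$ be a holomorphic curve in $\Omega^\circ$, with parameter $t$. On the surface $\{(x,t):\phi(t)\cdot s(x)=0\}$ we have $\sigma=\pm\theta_{\phi'(t)}\wedge dt$. Integrating $|\sigma|^2$ along the two projections gives, up to normalization,
\begin{equation}
\operatorname{area}(\phi)=\int_S\#\{t:\phi(t)\cdot s(x)=0\}\;|\sigma|^2. \label{crofton}
\end{equation}
A disc that meets $p_j^\perp$ at an isolated point meets all nearby hyperplanes. The integrand is then at least one almost everywhere near a polar curve, where $|\sigma|^2$ is not integrable. This proves (A).

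Given $K^0\in\Omega$, choose a compact neighbourhood $S'$ of $C_{K^0}$ that avoids the poles. By (\ref{crofton}) and the Poincar\'e--Lelong formula, a constant multiple of
\[
\int_{S'}\log\frac{|K\cdot s|}{|s|}\;|\sigma|^2
\]
is a potential near $K^0$. It is continuous, because the logarithm depends continuously on $K$ in $L^1(S)$. This proves (B).

Let $K^0$ be a general point of a hypersurface. By Lemma \ref{L2} there is a compact smooth piece of $C_{K^0}$, away from the poles, on which no $\theta_v$ with $v\neq0$ vanishes identically. Integration over the nearby pieces of $C_K$ gives (C).
\end{proof}

Now let $B$ be an affine space. A \emph{symmetry} is a polynomial automorphism of $B$ preserving $\A$. A \emph{mirror} is an irreducible hypersurface fixed pointwise by a nontrivial symmetry of finite order. Mirrors are smooth, because such an automorphism is locally linearizable.

\begin{theorem}\label{rigid}
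Let a simple system over $B=\C^n$ be complete and semistable, and let $K$ be St\"ackel Hamiltonians for it. Outside finitely many mirrors, every branch of $K:B\to\PP^n$ is a local biholomorphism. If there are no mirrors, then $K$ is, up to a projective transformation, a polynomial automorphism of $\C^n$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Consider any isogeny from $B$ to a complete action structure on a variety $Y$. Let $p:\Gamma\to B$ be the normalization of $B$ in its function field, and let $q:\Gamma\dashrightarrow Y$ be the other projection. The map $p$ is finite and $(p,q)$ is generically injective. The two metrics on $\Gamma$ are comparable.

Let $E\subset\Gamma$ be a prime divisor. Near its general point, $p$ has the form $(t,y)\mapsto(t^e,y)$. The metric is a constant Hermitian form in the action forms, so (D) gives
\begin{equation}
\|\partial_t\|\leq C\,|t|^{e-1}\,\bigl|\log|t|\bigr|. \label{upper}
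\end{equation}
Transversal discs therefore have finite area. By (A), $q$ maps the general point of $E$ into $Y$.

Next, $q$ does not contract $E$. Otherwise take a small general disc in a fibre of $q|_E$, with parameter $u$, and shift it to $t\neq0$. Let $\rho$ be a potential on $Y$ as in (B). By (C) on $B$, the function $\rho\circ q-c|u|^2$ is subharmonic on the shifted discs, for some $c>0$ independent of $t$. By continuity it is subharmonic for $t=0$. There $\rho\circ q$ is constant, which is absurd.

So $q(E)$ is a hypersurface of $Y$. Let $e'$ be the ramification index of $q$ along $E$. By (C) on $Y$ we have $\|\partial_t\|\geq c|t|^{e'-1}$. Comparison with (\ref{upper}) gives $e'\geq e$.

\emph{Step 2.} We claim that every isogeny from $B$ to itself is the graph of a symmetry. Near a general point of $E$, consider the primitives of the action forms that are invariant under a power of the local monodromy. By (D) they are holomorphic functions of $p$, and they include a coordinate system at the image point. The same holds for $q$. Hence $q$ is locally a function of $p$, and generic injectivity gives $e=1$.

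By purity of the branch locus $p$ is \'etale. It is then an isomorphism, since $B$ is simply connected. The map $q$ is regular in codimension one, hence polynomial. Exchanging the two factors gives its inverse.

\emph{Step 3.} Take $Y=\Omega$ and the isogeny defined by $K$. Suppose that $e'>1$ along $E$. Choose coordinates in which $q=(t^{e'},y)$, and let $\iota$ multiply $t$ by a primitive $e'$-th root of unity. The image of $(p,p\circ\iota)$ lies in an isogeny from $B$ to itself. By Step 2, $p\circ\iota=\tau\circ p$ for a symmetry $\tau$. This symmetry has finite order and fixes $p(E)$. It is nontrivial because $(p,q)$ is generically injective. Thus $p(E)$ is a mirror.

Remove these finitely many mirrors. Then $e=e'=1$ along every remaining divisor, so $p$ is \'etale. The form $\sigma$ must have a pole. Otherwise (\ref{crofton}) would give finite area to the image of a general line of $B$, contrary to (A). Hence $\Omega$ is affine, and $q$, being regular in codimension one, is regular. Its Jacobian vanishes on no divisor, so it vanishes nowhere.

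If there are no mirrors, $p$ is an isomorphism and $K:B\to\Omega\subset\C^n$ is \'etale. By Step 2 the components of the smooth variety $B\times_\Omega B$ are the graphs of a finite group of symmetries, which acts freely. A finite group acting freely on $\C^n$ is trivial. So $K$ is injective, and an injective polynomial self-map of $\C^n$ is an automorphism.
\end{proof}

The theorem applies at points of $B$ over which the fibre is arbitrarily degenerate. It therefore turns Theorem \ref{dual} into a test that does not involve $K$. Define the \emph{corank} of a submanifold of $\PP T^*B$ at a point to be the dimension of the kernel of the differential of its projection to $B$.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{rigid}, work near a point of $B$ outside those mirrors, and use a branch of $K$ to define $\kappa$ on $\PP T^*B$.

(a) A smooth branch $\Lambda$ of the conormal variety of the bifurcation diagram has corank at most two.

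(b) If a submanifold $R$ lies in two distinct smooth branches $\Lambda_1,\Lambda_2$, then $\kappa|_R$ has rank at most one. In particular $R$ has corank at most one.
\end{corollary}

\begin{proof}
The differential of $\kappa$ is injective on vectors that project to zero in $B$. So the corank is at most the rank of $\kappa$. Since $\kappa(\Lambda)\subset\Sigma$ by Theorem \ref{dual}, we get (a).

Suppose $\kappa|_R$ has rank two at some point. Near it, $R$, $\Lambda_1$ and $\Lambda_2$ are mapped submersively onto the same smooth surface germ. Both $\Lambda_i$ are Legendrian, so both equal the conormal variety of this germ. This contradiction proves (b).
\end{proof}

\section{Gaudin and Hitchin systems}

Let $\fg$ have rank $r$, Cartan subalgebra $\ft$, Weyl group $W$, and basic invariants $t_1,\dots,t_r$ of degrees $2=d_1\leq\dots\leq d_r$. Let $X$ be a smooth projective curve of genus $g$, let $Z=z_1+\dots+z_N$ be a reduced divisor, and put $L=\mathcal K_X(Z)$. Our assumption $3g-3+N\geq2$ implies $\deg L\geq2$.

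The phase space $M$ parametrizes $L$-valued Higgs bundles for the simply connected group of $\fg$, with residues in fixed regular semisimple orbits. The Hamiltonians are the sections $b_j\in H^0(L^{d_j})$ obtained by evaluating $t_j$ on the Higgs field. Their values on $Z$ are fixed, so $B$ is an affine space over $\bigoplus H^0(L^{d_j}(-Z))$.

For $g=0$, an open part of $M$ is the Gaudin model with Lax matrix $\sum A_i/(\lambda-z_i)$, reduced by the diagonal action at $\sum A_i=0$. If $z_N=\infty$ and denominators are cleared, the Poisson tensor is linear in the polynomial $\prod_{i<N}(\lambda-z_i)$. Taking $z_1$ as the parameter gives a GZ pencil \cite{pv,fm}, which descends to the quotient by the group.

A point $b\in B$ is a section of $(\ft\otimes L)/W$. Its preimage in $\ft\otimes L$ is the \emph{cameral curve} $\tilde X_b$, which carries a tautological $\ft$-valued one-form $\xi$. We use the following standard facts; see \cite{dg,hm,bd,hhp}.
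\begin{itemize}
\item The general $\tilde X_b$ is smooth and connected, and
$H^1(A_b,\Q)\cong(H^1(\tilde X_b,\Q)\otimes\ft_\Q)^W$ as variations of Hodge structure.
\item With $\omega$ suitably normalized, $\omega_v$ corresponds to the holomorphic form $\partial_v\xi$, where the derivative is taken over a fixed point of $X$.
\item $M$ is birationally a twisted cotangent bundle of the moduli space of parabolic bundles. In particular it has algebraic Darboux coordinates.
\end{itemize}
Thus we may take
\begin{equation}
\|v\|^2=\int_X|\partial_v\xi|^2. \label{metric}
\end{equation}

We begin with the existence statements of Theorem \ref{main}. Fix a nonzero weight $\chi$ and a nonconstant rational function $\lambda$ on $X$, and write $\chi(\xi)=\mu\,d\lambda$. For $n$ points $(\lambda_i,\mu_i)$ of $\tilde X_b$ put
\[
\mathcal W(\lambda_1,\dots,\lambda_n;b)=\sum_{i=1}^n\int^{\lambda_i}\mu\,d\lambda,
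\]
with the lower limit over a fixed point of $X$. By $W$-equivariance, $\chi(\partial_v\xi)\neq0$ for $v\neq0$. So $\det[\partial\mu_i/\partial H_j]\neq0$ at general points, and $\mathcal W$ generates a local canonical transformation $(\lambda,\mu)\mapsto(b,\partial\mathcal W/\partial b)\in T^*B$.

Darboux coordinates provide an algebraic Lagrangian subvariety transversal to a general fibre. Over a cover of $B$, it identifies $M$ birationally and symplectically with $T^*B$ modulo the period lattice. After multiplying $\chi$ by an integer, the periods of $\partial\mathcal W/\partial b$ lie in this lattice. Our transformation is then an Abel map followed by a homomorphism of abelian schemes, so it is algebraic. Hence $(\lambda_i,\mu_i)$ are algebraic separation coordinates, with relations
\[
\prod_{\chi'\in W\chi}\Bigl(\mu_i-\frac{\chi'(\xi)}{d\lambda}(\lambda_i)\Bigr)=0.
\]
In types $A,B,C$, take for $\chi$ a multiple of the highest weight of the vector representation. The nonconstant coefficients of this polynomial are then basic invariants, so the relations are of the form (\ref{st}).

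\medskip
From now on $\fg$ is of type $D_r$ $(r\geq4)$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$. Then $d_2\geq4$ and $d_r\geq6$. Each bundle $L^{d_j}(-Z)=\mathcal K_X\otimes L^{d_j-1}$ is globally generated. For $j=r$ its sections have arbitrary two-jets at any two points.

For suitable basic invariants, each component of the discriminant in $\ft/W$ is the set of $t$ for which a polynomial $F(y;t)$ has a critical point with value zero \cite{agv,ar}. The polynomials are as follows.
\begin{itemize}
\item Types $D,E$: $F=f(y_1,y_2)+\sum t_jm_j(y_1,y_2)$, the versal unfolding of the simple singularity of that type. Here $f$ has zero two-jet. The monomials $m_j$ include $y_1$, $y_2$ and $m_r=1$, and $m_1$ has degree at least two.
\item Type $F_4$: $F^{(1)}=y^3+t_3y+t_4$ and $F^{(2)}=F^{(1)}-Q^2$, where $Q=t_1y+t_2$.
\item Type $G_2$: $F^{(1)}=t_2$ and $F^{(2)}=F^{(1)}-Q^3$, where $Q=t_1$. There is no variable $y$.
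\end{itemize}
In every case $\partial F/\partial t_r=1$. So $\partial/\partial t_r$ is transversal to all limits of tangent hyperplanes of the discriminant.

Let $\lambda$ now be a local coordinate on $X\setminus Z$. Put $\Phi(\lambda,y;b)=F(y;b(\lambda))$ and
\[
\Lambda_F=\{(\lambda,y,b):\ \Phi=\Phi_\lambda=\Phi_y=0\}.
\]
These equations can be solved for $b_r(\lambda)$, $b_r'(\lambda)$ and the coefficients of the linear monomials. Hence $\Lambda_F$ is smooth and irreducible, of dimension $n-1$.

The covector $d_b\Phi$ defines an injective Legendrian immersion of $\Lambda_F$ into $\PP T^*B$. Indeed, its restriction to the variations of $b_r$ recovers $\lambda$, and the linear monomials then recover $y$. The corank of $\Lambda_F$ is the corank of the Hessian of $\Phi$ in $(\lambda,y)$. It is zero at a general point, since $b_r''(\lambda)$ is arbitrary. Thus $\Lambda_F$ is dense in the conormal variety of an irreducible hypersurface $\Delta_F\subset B$.

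In types $F_4$ and $G_2$ we get two varieties $\Lambda_1,\Lambda_2$. They are distinct, because $F^{(2)}$ involves $t_1$ and $F^{(1)}$ does not. They share the nonempty smooth hypersurface
\[
R=\{Q=0\}\subset\Lambda_1\cap\Lambda_2.
\]

\begin{lemma}\label{L4}
The system is complete, semistable and simple. Its bifurcation diagram is the union of the $\Delta_F$, and the monodromy around each $\Delta_F$ is a transvection.
\end{lemma}

\begin{proof}
\emph{Completeness.} Let $b(t)$ have a pole at $t=0$. Over a general point of $X$, the value of $\xi$ is an unbounded Puiseux series in $t$, so its derivative is not square integrable. By (\ref{metric}) and Fubini's theorem we get (A).

For (B), use the potential $\int_X(|\xi_b|^2-|\xi_{b^0}|^2)$; compare \cite{bh}. The residues are fixed and regular, so the integrand is $O(|\lambda-z_i|^{-1})$ near $z_i$, locally uniformly in $b$. The potential is therefore continuous. Over a fixed point of $X$, the function $|\xi_b|^2$ is continuous and subharmonic on each disc in $B$, with Levi form $|\partial_v\xi|^2$. Integration over $X$ gives (\ref{metric}).

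Finally, $v_j=dt_j(\partial_v\xi)$. On a coordinate disc of $X\setminus Z$, and for $b$ in a compact set, this gives $|v_j|\leq C|\partial_v\xi|$. Property (C) follows.

\emph{Degenerations.} The value $b(\lambda)$ and the derivatives $b_r'(\lambda),b_r''(\lambda)$ can be prescribed freely. Hence, outside a subset of codimension two in $B$, the section $b$ can fail to be transversal to the discriminant in only two ways.
\begin{itemize}
\item[(i)] It is simply tangent to the smooth part of the discriminant.
\item[(ii)] It meets a stratum of codimension two, transversally to the limiting tangent hyperplanes.
\end{itemize}
In case (i), $b$ lies on some $\Delta_F=\{t=0\}$, and the cameral curves are locally $u^2=\lambda^2-t$. In case (ii), the stabilizer is a dihedral group of order $2m$. The curve is locally $uu'=O(u^m+u'^m)$ for $m>2$, and $u^2=\mathrm{unit}\cdot u'^2$ for $m=2$.

So all singularities are nodes. The form $\partial_v\xi$ is holomorphic away from them, and it extends to a section of the relative dualizing sheaf which is nonzero on each fibre when $v\neq0$. The periods of such sections have the form $\alpha+\beta\log t$. A nonzero section on a nodal curve has a nonzero period along some cycle in the smooth part. This proves (D).

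In both cases the reflections in the stabilizer exchange the branches of the node. So the stabilizer acts on the vanishing cycle by its sign character. This character occurs in $\ft$ once in case (i) and not at all in case (ii). Thus only case (i) contributes to the monodromy of $\A$.

A general point of $\Delta_F$ has a single conormal, so it has a single tangency. The vanishing action form is given there by the residue of $\partial_vu\,d\lambda$, which is a nonzero multiple of $dt(v)$. The monodromy is therefore a nontrivial transvection.

\emph{Simplicity.} Since $B$ is simply connected, these transvections generate the monodromy group. The total space of the cameral curves is birational to the product of $X$ and an affine space. By the global invariant cycle theorem \cite{de}, the invariant classes in $H^1(\tilde X_b)$ come from $X$. So $\A$ has no invariants, and the vanishing forms span it.

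A subspace invariant under a subgroup of finite index either contains a given vanishing form or is orthogonal to it. It is therefore invariant under the whole group. The vanishing forms of one $\Delta_F$ make up a single orbit, up to scalars. Hence a proper nonzero invariant subspace can exist only if there are two orbits, spanning orthogonal irreducible summands $\A_1,\A_2$.

These summands are not isomorphic, so they are subvariations of Hodge structure \cite{de}. The projector onto $\A_1$ then acts holomorphically on $T^*B^\circ$. It extends to $T^*B$ by (D) and Hartogs' theorem. The vanishing forms are conormal to the $\Delta_F$, so the projector equals one on $\Lambda_1$ and zero on $\Lambda_2$. This is impossible along $R$.

Thus every subgroup of finite index acts irreducibly, and the very general $A_b$ is simple.
\end{proof}

To apply Corollary \ref{cor} we need degenerate points off the mirrors. For general $\lambda\in X$, let $B_\lambda\subset B$ be the affine subspace on which $b_2,\dots,b_r$ vanish at $\lambda$ to order at least three and $b_1$ vanishes to order at least $k$. Here $k=2$ in type $G_2$, and $k=1$ otherwise.

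\begin{lemma}\label{L5}
No finite union of smooth closed algebraic hypersurfaces of $B$ contains $B_\lambda$ for all general $\lambda$.
\end{lemma}

\begin{proof}
The union of the $B_\lambda$ is irreducible, so it would lie in a single smooth hypersurface. We have $h^0(L^{d_j}(-Z))\geq6$ for $j>1$, and $h^0(L^2(-Z))=3g-3+N$. Vanishing conditions at general points are independent as long as their number does not exceed the dimension. So if $3g-3+N\geq2k$, two general subspaces $B_\lambda,B_{\lambda'}$ meet transversally. They cannot both lie in a smooth hypersurface.

The only remaining case is $G_2$ with $g=2$, $N=0$. There $H^0(L^2)$ is the space of binary quadrics, which is spanned by three general squares. Three general $B_\lambda$ pass through the origin and span $B$, with the same conclusion.
\end{proof}

\section{Examples of separable non-St\"ackel systems}

We now finish the proof of Theorem \ref{main}, type by type. Suppose that the system has St\"ackel Hamiltonians $K$. By Theorem \ref{rigid} and Lemmas \ref{L4} and \ref{L5}, there is a point $b^*\in B_{\lambda^*}$, with $b_r^*\not\equiv0$, at which Corollary \ref{cor} applies. Take $\lambda^*=0$.

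\medskip\noindent\textbf{Example 1. Types $D$ and $E$.}\\
The function $\Phi=f(y_1,y_2)+\sum b_j^*(\lambda)m_j(y_1,y_2)$ has zero two-jet at the origin of the $(\lambda,y_1,y_2)$-space. So $\Lambda_F$ has corank three there. This contradicts Corollary \ref{cor}(a).

\medskip\noindent\textbf{Example 2. Type $F_4$.}\\
The manifold $R$ is given by four independent equations:
\[
y^3+b_3y+b_4=0,\qquad 3y^2+b_3=0,\qquad b_3'y+b_4'=0,\qquad b_1y+b_2=0.
\]
At $(0,0,b^*)$ all four have zero derivatives in $\lambda$ and $y$. So $R$ has corank two. This contradicts Corollary \ref{cor}(b).

\medskip\noindent\textbf{Example 3. Type $G_2$.}\\
Here the bifurcation diagram passes both tests, and we compare monodromies instead. We have
\[
R=\{(\lambda,b):\ b_1(\lambda)=b_2(\lambda)=b_2'(\lambda)=0\},
\]
which has corank one at $(0,b^*)$. By Corollary \ref{cor}(b), $\kappa$ maps the germ of $R$ submersively onto a smooth curve $D\subset\Sigma$. Since $R$ is isotropic, $R\subset\Con(D)$.

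Not all hyperplanes $K^\perp$ coming from $R$ contain $D$. Otherwise $R$ would project into a linear space of dimension at most $n-2=\dim R$. The projection of $R$ is finite near $(0,b^*)$ and generically injective, so it would be an open embedding into that space. This contradicts corank one.

If $\kappa$ had rank one on both $\Lambda_1$ and $\Lambda_2$, both would equal $\Con(D)$. So at least one of them lies in $\Con(\Sigma)$, and $\Sigma$ is not developable.

Now pass to a nearby general point $(\lambda^0,b^0)$ of $R$. Put $K^0=K(b^0)$, and let $p\in D$ be the image of this point under $\kappa$. The section $b_2^0$ has exactly a double zero at $\lambda^0$. So $\Lambda_1,\Lambda_2$ project isomorphically onto smooth hypersurface germs $\Delta_1,\Delta_2$.

For $b\in\Delta_1$, choose the coordinate so that $b_2=\lambda^2$, and put $a=b_1(0)$. The critical value of $b_2-b_1^3$ is $-a^3+O(a^4)$. Hence \emph{$\Delta_1$ and $\Delta_2$ meet with multiplicity three}. Let $T_1,T_2$ be the monodromies around them, chosen so that $T=T_1T_2$ is the monodromy along a small circle about $b^0$ in a transversal disc.

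\emph{The monodromy given by the cameral curve.} Take a small disc in $X$ about $\lambda^0$. Let $\mathcal U$ be the $W$-invariant part of the first homology, with coefficients in $\ft$, of the cameral curve over this disc. The disc contains four branch points, each with monodromy a reflection, so $\mathcal U$ has rank $4-2=2$. The monodromy along the boundary is a rotation through $2\pi/3$, which has no invariants. By the Mayer--Vietoris sequence, $\mathcal U$ embeds in $\A\otimes\C$.

To compute $T$, take the disc $b_2=\lambda^2-t$ with $b_1(0)=0$. The four branch points form two pairs, of diameter $O(|t|)$, near $\pm\sqrt t$. Scaling $b_1$ to zero merges each pair into a point whose monodromy is a rotation of order six. This does not change the homology, since a disc around either pair has zero homology with these coefficients. The local system $\ft$ becomes that of the functions $(\lambda^2-t)^{\pm1/6}$, and
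\[
\int_{-\sqrt t}^{\sqrt t}(\lambda^2-t)^{\pm1/6}\,d\lambda=\mathrm{const}\cdot t^{1/2\pm1/6}.
\]
Hence
\begin{equation}
T\text{ has the eigenvalues }e^{\pm2\pi i/3}\text{ on }\mathcal U. \label{cube}
\end{equation}
As $T_1$ and $T_2$ are unipotent, both must be nontrivial on $\mathcal U$, and $\mathcal U$ is irreducible. These conclusions are symmetric in the two indices. We may therefore number them so that $\Lambda_2\subset\Con(\Sigma)$.

\emph{The monodromy given by the separation relation.} Since $p$ is general on $D$, the map $s$ is finite over a neighbourhood of $p$. Near each $x\in s^{-1}(p)$ there are coordinates $(z,w)$ in which
\[
s=s_0(z)+y^m s_1(z,y),\qquad y=w^l,
\]
for some $m,l\geq1$. Here $s_0$ parametrizes $D$, and the vectors $s_0,s_0',s_1$ are independent. The pair $(z,y)$ gives coordinates on the normalization of a branch of $\Sigma$, and $s$ is an immersion for $w\neq0$. Choose $x$ so that the conormal variety of this branch is $\Lambda_2$ near $(K^0,p)$.

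For $K$ near $K^0$, a singular point of $C_K$ near $x$ comes from $\Lambda_2$ if $w\neq0$, and from $\Con(D)$ if $w=0$. The germ $\Lambda_2$ projects injectively, and $K^0\cdot s_0\not\equiv0$. So $x$ is an isolated singularity of $C_{K^0}$. The complex homology of its Milnor fibre forms a local system $\mathcal M$ outside $\Delta_2$ and the local branch of $D^\vee$.

The period map sends $\mathcal M$ to $\A\otimes\C$. By (\ref{res}), its image contains the line $\operatorname{im}(T_2-1)$, which lies in $\mathcal U$. By irreducibility, $\mathcal U$ is a subquotient of $\mathcal M$. Since $T_1\neq1$ on $\mathcal U$, the germ $\Delta_1$ is the local branch of $D^\vee$, and so $\Lambda_1=\Con(D)$.

The germ $\Lambda_1$ projects immersively, so $K^0\cdot s_0$ has exactly a double zero. By the Morse lemma with parameters,
\[
K\cdot s=\eta^2+P(y;K),\qquad P_y=y^{m-1}G(y;K),
\]
where $\eta$ replaces $z$ as a coordinate. Now $\Delta_1=\{P(0;K)=0\}$. The independence of $s_0,s_0',s_1$ shows that $\{P=G=0\}$ is a manifold on which $y$ is one of the coordinates. By biduality this manifold maps finitely and generically injectively onto $\Delta_2$. As $\Delta_2$ is smooth, the map is an isomorphism, which forces $G_y\neq0$. On this manifold we therefore have
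\[
P(0;K)=-\int_0^y u^{m-1}G(u;K)\,du=\mathrm{unit}\cdot y^{m+1}.
\]
The intersection multiplicity is three, so $m=2$. Thus $\eta^2+P(y;K^0)=0$ is an ordinary cusp.

The cyclic group of order $l$ acts on $w$. It splits $\mathcal M$ into the invariant part $\mathcal M_0$ and its complement $\mathcal M'$. At a general point of $\Delta_1$ the singularity of $C_K$ is $\eta^2+w^{2l}=0$. The power $T_1^{2l}$ is a product of Dehn twists along the two boundary circles of the Milnor fibre of this singularity. The cyclic group preserves each of these oriented circles. So $T_1^{2l}-1$ takes values in $\mathcal M_0$, and $T_1$ has finite order on $\mathcal M'$.

Consequently $\mathcal U$ is a subquotient of $\mathcal M_0$. But $\mathcal M_0$ is the homology of the Milnor fibre of the cusp, on which $T$ has the eigenvalues $e^{\pm\pi i/3}$. This contradicts (\ref{cube}), and Theorem \ref{main} is proved.

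\section{Summary}

For a simple algebraically integrable system, linear separation relations force the special K\"ahler form to be an average of hyperplanes over a surface, as in (\ref{crofton}). The components of the bifurcation diagram are dual to subvarieties of this surface. If the surface is not developable, it is recovered from the diagram, and its two-form is recovered from the vanishing action by (\ref{rec}). Over a complete semistable affine base, the St\"ackel Hamiltonians are local coordinates outside mirrors. Singularities of the bifurcation diagram and local monodromies then obstruct St\"ackel separability for all algebraic coordinates and all integrals at once.

For Gaudin and Hitchin systems these obstructions exclude exactly the types $D$, $E$, $F_4$ and $G_2$. We have not treated $3g-3+N\leq1$ or the four $G_2$ cases listed in Theorem \ref{main}. The GZ property, which is necessary for St\"ackel separability by \cite{bl}, is thus not sufficient, even for systems that are both separable and algebraically integrable. A theory of algebraic separation that covers the Gaudin models of all simple Lie algebras has to admit nonlinear separation relations.

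\begin{thebibliography}{99}
\bibitem{sk} E.~K. Sklyanin, Separation of variables: new trends, Progr. Theor. Phys. Suppl. 118 (1995), 35--60.
\bibitem{bl} M. B\l aszak, Bi-Hamiltonian representation of St\"ackel systems, arXiv:0904.2070.
\bibitem{gz} I.~M. Gel'fand, I. Zakharevich, Webs, Lenard schemes, and the local geometry of bi-Hamiltonian Toda and Lax structures, Selecta Math. 6 (2000), 131--183.
\bibitem{fp} G. Falqui, M. Pedroni, Separation of variables for bi-Hamiltonian systems, Math. Phys. Anal. Geom. 6 (2003), 139--179.
\bibitem{pv} M. Pedroni, P. Vanhaecke, A Lie algebraic generalization of the Mumford system, its symmetries and its multi-Hamiltonian structure, Regul. Chaotic Dyn. 3 (1998), 132--160.
\bibitem{fm} G. Falqui, F. Musso, Gaudin models and bending flows: a geometrical point of view, arXiv:nlin/0306005.
\bibitem{hu} J. Hurtubise, Integrable systems and algebraic surfaces, Duke Math. J. 83 (1996), 19--50.
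\bibitem{sh} O.~K. Sheinman, Spectral curves of the hyperelliptic Hitchin systems, arXiv:1806.10178.
\bibitem{bs} P.~I. Borisova, O.~K. Sheinman, Hitchin systems on hyperelliptic curves, arXiv:1912.06849.
\bibitem{sw} O.~K. Sheinman, B. Wang, Hitchin systems: some recent advances, arXiv:2402.08385.
\bibitem{vo} C. Voisin, Triangle varieties and surface decomposition of hyper-K\"ahler manifolds, arXiv:1810.11848.
\bibitem{br} J.-L. Brylinski, Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques, Ast\'erisque 140--141 (1986), 3--134.
\bibitem{sc} W. Schmid, Variation of Hodge structure: the singularities of the period mapping, Invent. Math. 22 (1973), 211--319.
\bibitem{dg} R. Donagi, D. Gaitsgory, The gerbe of Higgs bundles, Transform. Groups 7 (2002), 109--153.
\bibitem{hm} J. Hurtubise, E. Markman, Rank 2 integrable systems of Prym varieties, Adv. Theor. Math. Phys. 2 (1998), 633--695.
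\bibitem{bd} U. Bruzzo, P. Dalakov, Donagi--Markman cubic for the generalised Hitchin system, arXiv:1308.6788.
\bibitem{hhp} C. Hertling, L. Hoevenaars, H. Posthuma, Frobenius manifolds, projective special geometry and Hitchin systems, arXiv:0905.3304.
\bibitem{agv} V.~I. Arnold, S.~M. Gusein-Zade, A.~N. Varchenko, Singularities of Differentiable Maps, Vol.~II, Birkh\"auser, 1988.
\bibitem{ar} V.~I. Arnold, Critical points of functions on a manifold with boundary, the simple Lie groups $B_k$, $C_k$, $F_4$ and singularities of evolutes, Russian Math. Surveys 33:5 (1978), 99--116.
\bibitem{bh} D. Baraglia, Z. Huang, Special K\"ahler geometry of the Hitchin system and topological recursion, arXiv:1707.04975.
\bibitem{de} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971), 5--57.
\end{thebibliography}

\end{document}
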